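\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\X}{\mathsf X}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\Sin}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Lc}{\mathrm{Lip}_c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
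\newtheorem{rmk}[thm]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\noindent}

\title{Rectifiability and constancy of the dimension for infinitesimally Hilbertian CD spaces with negative dimension parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of infinitesimally Hilbertian $\CD(K,N)$ spaces with $N<0$, allowing the reference measure to be quasi-Radon. We prove that such a space, if it has finite Hausdorff dimension, is rectifiable with almost isometric Euclidean charts, and that its measure is absolutely continuous with respect to the appropriate Hausdorff measure. The dimension is locally constant outside the set where the measure blows up, and an example shows that it can jump across this set. This extends the theorems of Mondino--Naber and Bru\`e--Semola to a setting where neither doubling nor gradient estimates for the heat flow are available. The proof rests on a dimension-free Lipschitz regularization property of the resolvent.
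\end{abstract}

\tableofcontents

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{St} and Lott--Villani \cite{LV} expresses a lower Ricci bound as a convexity property of an entropy. For $1\le N<\infty$, the infinitesimally Hilbertian $\CD(K,N)$ spaces, called $\RCD(K,N)$ spaces, look like weighted Riemannian manifolds up to null sets. They are rectifiable by a theorem of Mondino and Naber \cite{MN}. Their measure is absolutely continuous with respect to a Hausdorff measure \cite{KM,GP,DMR}, and their dimension is constant by a theorem of Bru\`e and Semola \cite{BS}. For limits of manifolds these results go back to Cheeger--Colding \cite{CC} and Colding--Naber \cite{CN}.

Negative values of $N$ give a much weaker condition. In Euclidean space it describes Borell's convex measures \cite{Bor}, such as the Cauchy laws. Its consequences on weighted manifolds were studied by Milman \cite{Mil} and by Ohta \cite{Oh}, who also gave the synthetic definition. Magnabosco, Rigoni and Sosa \cite{MRS} observed that the model spaces have measures which are not locally finite. They set up the theory for quasi-Radon measures, which may blow up on a closed null set $\Sin$, and proved a stability theorem. Later works treat optimal maps and the local-to-global property \cite{MR}, the concentration topology \cite{Osh} and gradient flows \cite{DSMR}. The lack of a nonsmooth Bochner inequality is pointed out in \cite{MRS} and in \cite[Section 5]{FGS}.

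The aim of this paper is to find out what these spaces look like. Three obstacles prevent the use of the known arguments.
\begin{itemize}
\item[1)] (\emph{No doubling}) The interval $[0,1]$ with density $e^{-1/x}$ satisfies $\CD(0,N)$ for every $N<0$. So there is no Bishop--Gromov inequality, and no a priori compactness of blow-ups. The measure contraction property, on which the rectifiability criterion of \cite{Li} is based, also fails.
\item[2)] (\emph{No gradient estimate for the heat flow}) The line with density $V^{N-1}$ satisfies $\CD(0,N)$ whenever $V>0$ is convex. If $V$ is the piecewise linear interpolation of $e^{x^2}$ at the integers, it is not a $\CD(K,\infty)$ space for any $K$.
\item[3)] (\emph{The singular set}) Geodesics can run through $\Sin$ and branch there.
\end{itemize}

Our main result, Theorem \ref{th:main}, says that the structure theory holds nonetheless. Let $(\X,\di,\m)$ be an infinitesimally Hilbertian $\CD(K,N)$ space with $N<0$ and with finite Hausdorff dimension. Then there is a locally constant integer-valued function $k$ on $\X\setminus\Sin$ such that:
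\begin{itemize}
\item for every $\eps>0$, the set $\{k=j\}$ is covered, up to a null set, by countably many Borel sets which are $(1+\eps)$-bi-Lipschitz to subsets of $\R^j$;
\item on $\{k=j\}$ we have $\m\ll\Ha^j$.
\end{itemize}
In particular a connected space with $\Sin=\emptyset$ has a single dimension. Example \ref{ex:jump} shows that $k$ can take different values on the two sides of $\Sin$, a phenomenon which has no counterpart for $\RCD(K,N)$ spaces. Finite dimensionality has to be assumed, as Gaussian measures on a Hilbert space show. We do not treat non-Hilbertian spaces, whose rectifiability is open even for $N>1$.

The proof replaces the heat flow by the resolvent $J_\tau=(1-\tau\Delta)^{-1}$. In Theorem \ref{th:reg} we show, with no assumption on the dimension, that
\[
\tau|\nabla J_\tau f|^2\le C(K,N)\,M_\tau(f^2)
\]
for an explicit sub-Markov operator $M_\tau$. On the way we obtain a Bochner inequality, with constants that we do not try to optimize. Here we adapt two known ideas: the propagation of Laplacian bounds along the Hopf--Lax semigroup, used for finite $N$ by Mondino and Semola \cite{MS}, and Kuwada's duality \cite{Kuw}. The passage to the resolvent is a Littlewood--Paley argument in the spirit of Bakry \cite{Bak}. Hessians are then obtained by the self-improvement technique of Bakry and Savar\'e \cite{Bak,Sav}.

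Finite dimensionality turns this estimate for single functions into an estimate for the kernel of $J_\tau$. It follows that $J_\tau$ almost commutes, in total variation, with regular vector fields; compare the commutator estimates of Ambrosio and Trevisan \cite{AT}. We use this twice. An asymptotic Li--Yau inequality detects the dimension and is almost invariant under gradient vector fields, so the dimension is locally constant. Commutation with dilations in a chart gives a lower bound for the measure of balls, so that a recent theorem of Bate and Weigt \cite{BW} applies.

\section{Calculus on spaces equipped with quasi-Radon measures}

\subsection{Sobolev functions and the resolvent}

Throughout, $(\X,\di)$ is a complete separable metric space and $\m$ is a Borel measure with full support. The \emph{singular set} $\Sin$ is the closed set of points all of whose neighborhoods have infinite measure. We put $\Omega:=\X\setminus\Sin$, and call a set \emph{inner} if it is bounded and at positive distance from $\Sin$. As in \cite{MRS}, we assume that $\m(\Sin)=0$ and that inner sets have finite measure. Integrals are taken with respect to $\m$ unless another measure is indicated.

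Let $\Lc$ be the space of Lipschitz functions with inner support. We write $\lip f$ for the slope and $|\nabla f|$ for the minimal weak upper gradient.

\begin{dfn}
The space is \emph{infinitesimally Hilbertian} if $f\mapsto\int|\nabla f|^2$ is a quadratic form on $\Lc$. In this case $\V$ denotes the closure of $\Lc$ in the Sobolev norm, and $\V_{loc}$ is the set of functions $f$ such that $\zeta f\in\V$ for all $\zeta\in\Lc$.
\end{dfn}

We assume this property from now on. The following facts from \cite{AGS1,AGS2,G1} are local in $\Omega$, so they hold in our setting.
\begin{itemize}
\item[a)] The form $\int\Gamma(f,g)$, where $\Gamma(f,g):=\nabla f\cdot\nabla g$, is a strongly local Dirichlet form on $\V$. The chain rule holds, and $\nabla f=0$ a.e.\ on every level set of $f$. We write $\Gamma(f)=\Gamma(f,f)$.
\item[b)] For Lipschitz $f$, the descending slope bounds $|\nabla f|$ from above. Every nonnegative $f\in\V$ is the $L^2$ limit of nonnegative $f_i\in\Lc$ with $\lip f_i\to|\nabla f|$ in $L^2$.
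\item[c)] Let $\eta$ be a probability measure on geodesics of uniformly bounded length, whose marginals at all times are bounded by a multiple of $\m$. As long as the curves stay in an inner set, $|\nabla f|$ is an upper gradient of $f\in\V_{loc}$ along $\eta$-a.e.\ curve. Suppose that the curves start in an inner set and that a Lipschitz function $a$ satisfies, $\eta$-a.e.,
\[
|\nabla a|(\gamma_0)\le\di(\gamma_0,\gamma_1),\qquad \liminf_{s\downarrow0}\frac{a(\gamma_s)-a(\gamma_0)}s\ge\di(\gamma_0,\gamma_1)^2 .
\]
Then $s^{-1}\int(f(\gamma_s)-f(\gamma_0))\,d\eta\to\int\Gamma(f,a)(\gamma_0)\,d\eta$ as $s\downarrow0$, for every $f\in\V$.
\end{itemize}

Let $\Delta$ be the generator of the form and $J_\tau:=(1-\tau\Delta)^{-1}$. This operator is symmetric and positive, and it extends to a contraction of every $L^p$, $1\le p\le\infty$. For $v\in\V_{loc}$, the inequality $\Delta v\le g$ means that $-\int\Gamma(v,\varphi)\le\int g\varphi$ for all nonnegative $\varphi\in\Lc$. For $h\in L^2$ we have the comparison principle
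\begin{equation}\label{eq:comp}
v\in\V_{loc},\quad v\ge0,\quad v-\tau\Delta v\ge h\quad\Longrightarrow\quad v\ge J_\tau h .
\end{equation}
Indeed, take $\psi_i\in\Lc$ converging to $J_\tau h$ in $\V$. Testing with $(\psi_i-v)_+$ shows that these functions tend to $0$ in $\V$.

\subsection{Dimension and a rectifiability criterion}

Vector fields are elements of the tangent module of \cite{G2}. We denote its local dimension by $k(x)$. This is the smallest function which bounds a.e.\ the ranks of all the matrices $(\Gamma(f_i,f_l))_{i,l}$ with $f_i\in\V$. By a theorem of Eriksson-Bique and Soultanis \cite{ES}, $k\le\dim_{\Ha}\X$ a.e.

\begin{prop}\label{pr:crit}
Let $u_1,\dots,u_j$ be Lipschitz functions whose gradients are linearly independent a.e.\ on an inner Borel set $A$. Then $\m|_A\ll\Ha^j$. If moreover $\limsup_{r\to0}r^{-j}\m(B_r(x))>0$ for a.e.\ $x\in A$, then $\m|_A$ is concentrated on a $j$-rectifiable set.
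\end{prop}

\begin{proof}
The maps $f\mapsto\Gamma(u_i,f)$ are independent Weaver derivations on $A$. They are weak$^*$ continuous because equi-Lipschitz, pointwise convergent sequences converge weakly in $\V_{loc}$. By Schioppa \cite[Section 3]{Sch}, after a countable partition of $A$, the measure $\m|_A$ has $j$ independent Alberti representations. By \cite{DR,DMR} its image under the corresponding Lipschitz map to $\R^j$ is absolutely continuous, so $\m|_A\ll\Ha^j$.

By the $5r$-covering lemma, the density assumption implies that $\m|_A$ is concentrated on a set of $\sigma$-finite $\Ha^j$-measure. We may thus suppose that $\m|_A$ is equivalent to $\Ha^j|_E$, with $\Ha^j(E)<\infty$. By \cite[Theorem 1.1]{BW}, such a set $E$ is $j$-rectifiable as soon as $\Ha^j|_E$ has $j$ independent Alberti representations.
\end{proof}

\section{$\CD$-condition and gradient estimates}

\subsection{Basic definitions and properties}

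For $N<0$ and a probability measure $\mu=\rho\m$, let $S_N(\mu):=\int\rho^{1-1/N}$. For other probability measures let $S_N(\mu):=\infty$. Put $\beta^{(s)}_{K,N}(\theta):=s(\sigma/s)^{1-1/N}$. Here, with $\kappa=|K/(N-1)|^{1/2}$, the number $\sigma$ equals $\sin(s\kappa\theta)/\sin(\kappa\theta)$ if $K<0$ (and $\infty$ if $\kappa\theta\ge\pi$), it equals $s$ if $K=0$, and it equals $\sinh(s\kappa\theta)/\sinh(\kappa\theta)$ if $K>0$.

\begin{dfn}[\cite{Oh,MRS}]
The space satisfies $\CD(K,N)$, with $N<0$, if any two probability measures $\mu_i=\rho_i\m$ with finite second moment admit an optimal coupling $\pi$ and a $W_2$-geodesic $(\mu_s)$ such that
\[
S_{N'}(\mu_s)\le\int\Big[\beta^{(1-s)}_{K,N'}(\di(x,y))\rho_0(x)^{-1/N'}+\beta^{(s)}_{K,N'}(\di(x,y))\rho_1(y)^{-1/N'}\Big]d\pi
\]
for all $s\in[0,1]$ and all $N'\in[N,0)$ for which $S_{N'}(\mu_0)$ and $S_{N'}(\mu_1)$ are finite.
\end{dfn}

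From now on we assume $\CD(K,N)$, and write $n:=-N$ and $S:=S_N$. In this section $C$ denotes constants depending only on $K$ and $N$.

Choose $d_0=d_0(K)>0$ such that $\sigma/s\le2$ for all $\theta\le d_0$ and all $N'<0$. Suppose that $\rho_0,\rho_1$ are bounded and that $\di(x,y)\le D\le d_0$ for all $x\in\operatorname{supp}\mu_0$, $y\in\operatorname{supp}\mu_1$. Letting $N'\uparrow0$, and then taking $N'=N$, we get
\begin{equation}\label{eq:weakCD}
\begin{gathered}
\|\rho_s\|_\infty\le2\max\{\|\rho_0\|_\infty,\|\rho_1\|_\infty\},\\
S(\mu_s)\le(1-s)(1+CsD^2)S(\mu_0)+s(1+C(1-s)D^2)S(\mu_1).
\end{gathered}
\end{equation}

\begin{rmk}
The $\CD$-condition will be used only through \eqref{eq:weakCD}. These two inequalities also hold in $\RCD(K,\infty)$ spaces, by the pointwise form of the convexity of the entropy on essentially non-branching spaces \cite{RS}.
\end{rmk}

For $t>0$ let $\mathsf c(x,y):=\di(x,y)^2/2t$. A \emph{Kantorovich pair} for $(\mu_0,\mu_1)$ is a pair $(a,b)$ of Lipschitz functions on $\X$ with $b(y)-a(x)\le\mathsf c(x,y)$ everywhere, and with equality on optimal couplings.

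\begin{lemma}\label{le:slope}
Let $\mu_0,\mu_1,D$ be as above and let $(a,b)$ be a Kantorovich pair. Write $r_i=\rho_i^{1/n}$, $P_i=r_i^{n+1}$ and $S_i=S(\mu_i)=\int P_i$. If $r_0$, respectively $r_1$, belongs to $\V$ and has inner support, then
\begin{align}
\frac tn\int\Gamma(P_0,a)&\le(1+CD^2)S_1-(1-CD^2)S_0,\label{eq:A}\\
\text{respectively}\qquad-\frac tn\int\Gamma(P_1,b)&\le(1+CD^2)S_0-(1-CD^2)S_1.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Lift $(\mu_s)$ to a measure $\eta$ on geodesics. The function $ta$ satisfies the assumptions in c), since $a\ge b(\gamma_1)-\mathsf c(\cdot,\gamma_1)$ with equality at $\gamma_0$. By convexity, $S(\mu_s)-S_0\ge(1+\frac1n)\int r_0\,d(\mu_s-\mu_0)$. Divide by $s$ and let $s\downarrow0$. Then \eqref{eq:A} follows from \eqref{eq:weakCD} and $(n+1)\rho_0\nabla r_0=\nabla P_0$. Reversing time gives \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{le:StL}
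Let $B_{2r}(x)$ be inner, with $2r\le d_0$. If $f\in\V_{loc}$ and $|\nabla f|\le L$ on $B_{2r}(x)$, then $f$ has an $L$-Lipschitz representative on $B_r(x)$.
\end{lemma}

\begin{proof}
Let $\mu_0,\mu_1$ be the normalized restrictions of $\m$ to two subsets $A_0,A_1$ of $B_r(x)$ of positive measure. By \eqref{eq:weakCD} and c), $|\int f\,d\mu_0-\int f\,d\mu_1|\le L\sup_{A_0\times A_1}\di$. The sets $A_0,A_1$ are arbitrary.
\end{proof}

\subsection{An example}

\begin{example}\label{ex:jump}
Glue the plane $(\R^2,|x|^{N-2}\mathcal L^2)$ and the half-line $([0,\infty),x^{N-1}\mathcal L^1)$ at their origins $o$. With the length distance, this is an infinitesimally Hilbertian $\CD(0,N)$ space with $\Sin=\{o\}$, on which $k$ takes the values $1$ and $2$.
\end{example}

\begin{proof}
Only the $\CD$-condition needs a proof. Take an optimal measure on geodesics between $\mu_0$ and $\mu_1$, and fix $s\in(0,1)$. For a geodesic through $o$, let $r$ and $y$ be the distances of its endpoints from $o$. By cyclical monotonicity $y$ is a nonincreasing function of $r$, outside a countable set of values of $r$. In particular almost no geodesic is at $o$ at time $s$.

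Split the geodesics into four classes: those avoiding $o$ in the plane, those avoiding $o$ in the half-line, those reaching $o$ after time $s$, and those reaching $o$ before time $s$. Two geodesics in the support which meet at time $s$ away from $o$ have the same velocity there, again by cyclical monotonicity. Hence the four parts of $\mu_s$ are mutually singular. At the endpoints, $S_{N'}$ is superadditive. It is therefore enough to prove, for the densities of each class,
\[
\rho_s(\gamma_s)^{1/n}\le(1-s)\rho_0(\gamma_0)^{1/n}+s\rho_1(\gamma_1)^{1/n},
\]
because this inequality passes to the larger exponents $-1/N'$ by convexity.

In the first two classes we have a Euclidean optimal transport in dimension $\ell\in\{1,2\}$. Its Jacobian with respect to $\m$ is $\alpha^\ell\omega^{N-\ell}$, where the $\ell$-th root $\alpha$ of the Euclidean Jacobian is concave in $s$, and $\omega=|\gamma_s|/|\gamma_0|$ is convex. The function $\alpha^{\ell/N}\omega^{1-\ell/N}$ is jointly convex, decreasing in $\alpha$ and increasing in $\omega$. So $\rho_s(\gamma_s)^{1/n}$ is convex in $s$.

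In the third class the transport up to time $s$ is the radial map $r\mapsto(1-s)r-sy(r)$. Its slope is at least $1-s$ and its value is at most $(1-s)r$. It thus multiplies $r^{N-1}dr$ by at least $(1-s)^N$, and $\rho_s^{1/n}\le(1-s)\rho_0^{1/n}$. The fourth class is symmetric to the third.
\end{proof}

\subsection{A Bochner inequality}

For a bounded function $f\ge0$ define
\[
Q_tf(y):=\essinf_{x}\big(f(x)+\mathsf c(x,y)\big).
\]
This function is Lipschitz and $0\le Q_tf\le f$ a.e. For continuous $f$ it is given by the usual Hopf--Lax formula.

\begin{prop}\label{pr:HL}
Let $0\le h\in\Lc$, $\tau>0$ and $\psi=J_\tau h$. Put $G_t:=(Q_t\psi-Q_th)/\tau$. For all sufficiently small $t$,
\[
\Delta Q_t\psi\le R:=G_t+CtG_t^2+C(Q_t\psi-Q_{2t}\psi).
\]
\end{prop}

\begin{proof}
Write $Q=Q_t\psi$ and $q=\di(\cdot,\Sin)^2/2t$, with $q=\infty$ if $\Sin=\emptyset$. Since $\psi\in L^1$, its essential infimum vanishes on every ball centered in $\Sin$. Hence $Q\le q$. Note also that $Q\le\|h\|_\infty$ and $|G_t|\le\|h\|_\infty/\tau$. All transports below have $D^2\le Ct(\|h\|_\infty+2)$, so $D$ and $t|G_t|$ are as small as we wish.

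\step{STEP 1: A penalized transport problem}
Let $\mu_1=r_1^n\m$ be a probability measure with $0\le r_1\in\Lc$. Let $B$ be a bounded set of finite positive measure, let $\hat\psi$ be bounded and let $\eps>0$. By weak compactness in $L^{1+1/n}(B)$, the functional
\[
\mu\mapsto\int\hat\psi\,d\mu+\frac1{2t}W_2^2(\mu,\mu_1)+\eps S(\mu)
\]
has a minimizer $\mu_0=r_0^n\m$ among the probability measures concentrated on $B$.

The pairs of $L$-Lipschitz functions bounded by $L$ with $b(y)-a(x)\le\mathsf c(x,y)$ form a convex set, which is compact for pointwise convergence. For a suitable $L$, depending only on $t$ and on the diameter of $B\cup\operatorname{supp}\mu_1$, it contains a Kantorovich pair for each competitor. The minimax theorem therefore gives a Kantorovich pair $(a,b)$ for $(\mu_0,\mu_1)$ such that $\mu_0$ minimizes $\int(\hat\psi-a)\,d\mu+\eps S(\mu)$. After adding a common constant to $a$ and $b$, we have
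\begin{equation}\label{eq:EL}
\eps'r_0=(a-\hat\psi)_+\quad\text{a.e.\ on }B,\qquad\eps':=(1+\tfrac1n)\eps.
\end{equation}
In particular $r_0$ is bounded, and
\begin{equation}\label{eq:b}
b(y)\le\hat\psi(x)+\eps'r_0(x)+\mathsf c(x,y)\quad\text{for a.e.\ }x\in B\text{ and all }y,
\end{equation}
with equality on optimal couplings.

\step{STEP 2: The region where $Q<q$}
Let $\delta\in(0,1)$ and suppose that $Q(y_0)+3\delta<q(y_0)$. Take $\hat\psi=\psi$ and the inner ball $B=\{\mathsf c(\cdot,y_0)\le Q(y_0)+2\delta\}$. Let $\mu_1$ be supported in $B_\varrho(y_0)$. Here $\varrho<\delta t$ is chosen, independently of $y_0$, so small that $Q$ and the functions $\mathsf c(x,\cdot)$, $x\in B$, oscillate by at most $\delta/8$ on this ball. For $y$ in this ball, the essential infimum defining $Q(y)$ can be taken over $B$. Put
\[
E_\delta:=\{x:\psi(x)+\mathsf c(x,y_0)<Q(y_0)+\delta\}\subset B .
\]

For small $\eps$ the measure $\mu_0$ is concentrated on $E_\delta$. Otherwise equality holds in \eqref{eq:b} for some $x\notin E_\delta$ and some $y\in B_\varrho(y_0)$. Then \eqref{eq:b} gives $\eps'r_0\ge\delta/2$ on $E_{\delta/4}$. This set has positive measure, so for small $\eps$ this contradicts $\int r_0^n=1$. By \eqref{eq:EL} we can now write $\eps'r_0=\zeta(a-\psi)_+$ with a cut-off $\zeta\in\Lc$, so $r_0\in\V$.

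Almost everywhere on $E_\delta$ we have
\[
\Delta\psi=\frac{\psi-h}\tau\le G:=G_t(y_0)+\frac\delta\tau,\qquad\frac{\di(\cdot,y_0)^2}{4t}\le(Q_t\psi-Q_{2t}\psi)(y_0)+\delta .
\]
So we can take $D^2\le8t(Q_t\psi-Q_{2t}\psi)(y_0)+C\delta t$. Moreover \eqref{eq:EL} gives $\int\Gamma(P_0,a)\ge\int\Gamma(P_0,\psi)\ge-GS_0$. Hence \eqref{eq:A} yields $(1-tG/n-CD^2)S_0\le(1+CD^2)S_1$. Inserting this in \eqref{eq:B} we find
\[
-\int\Gamma(P_1,b)\le(G+CtG^2+CD^2/t)\int P_1 .
\]
Let $\eps\to0$. Then $\eps'r_0\to0$ in measure, so \eqref{eq:b} and its equality case show that $b\to Q$ $\mu_1$-a.e. The functions $b$ are equi-Lipschitz. By weak convergence and locality we obtain
\begin{equation}\label{eq:loc}
-\int\Gamma(P_1,Q)\le\int(R+o_\delta(1))P_1,
\end{equation}
where $o_\delta(1)$ is uniform in $y_0$.

The multiples of the functions $P_1=r_1^{n+1}$ approximate in $\V$ every nonnegative Lipschitz function supported in $B_\varrho(y_0)$. Now let $0\le\varphi\in\Lc$ be such that $q-Q$ is bounded away from $0$ on its support. If the compact sets $F$ exhaust $\operatorname{supp}\varphi$ in measure, then $\varphi\,(1-3\di(\cdot,F)/\varrho)_+\to\varphi$ in $\V$. Each of these functions is a finite sum of functions to which \eqref{eq:loc} applies. Letting $\delta\to0$ we get $-\int\Gamma(\varphi,Q)\le\int R\varphi$.

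\step{STEP 3: The distance from the singular set}
Let $0<q(y_0)<\|h\|_\infty+2$, put $d=\di(y_0,\Sin)$, and let $\mu_1$ be supported in $B_{d/4}(y_0)$. Choose a dense sequence $(z_i)$ in $\Sin\cap B_{2d}(y_0)$. For each large $l$ choose a set $B^l\subset\bigcup_{i\le l}B_{1/l}(z_i)$ of finite measure with $\m(B^l\cap B_{1/l}(z_i))\ge l$ for all $i\le l$. Apply Step 1 with $B=B^l$, $\hat\psi=0$ and $\eps=1$.

In each of these small balls $r_0^n\le1/l$ on a subset of $B^l$ of positive measure. So \eqref{eq:b} gives $\limsup_lb\le q$ on $B_{d/4}(y_0)$. On optimal couplings we have $b(y)\ge\eps'r_0(x)+q(y)-o(1)$. Hence $b\to q$ $\mu_1$-a.e.\ and $S_0=\int r_0\,d\mu_0\to0$. Passing to the limit in \eqref{eq:B}, and arguing as at the end of Step 2, we obtain
\[
\Delta q\le-\frac n{2t}\le R\qquad\text{on }\{0<q<\|h\|_\infty+2\}.
\]

\step{CONCLUSION}
Fix $\delta\in(0,1)$ and let $v=\min\{Q,q-\delta\}$. On $\{Q>q-\delta\}$ we have $v=q-\delta$ and Step 3 applies. On $\{q>\|h\|_\infty+1\}$ we have $v=Q$ and Step 2 applies. On $\{Q<q-\delta/2,\ q<\|h\|_\infty+2\}$ both steps apply, and the minimum of two supersolutions is a supersolution. A Lipschitz partition of unity gives $\Delta v\le R$. It remains to let $\delta\to0$.
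\end{proof}

Let $\mathcal C$ be the convex cone of functions $f\in D(\Delta)$ such that $f\ge0$, $\Delta f\in\V$ and $\Delta f\le Lf$ for some $L$.

\begin{prop}\label{pr:Boch}
There are $c,\tau_0>0$, depending only on $K,N$ and with $c\tau_0\le1/2$, such that:
\begin{itemize}
\item[i)] $J_\tau h$ is Lipschitz for all $h\in\Lc$ and $\tau\le\tau_0$.
\item[ii)] Put $g_f:=c\Gamma(f)+c(\Delta f)^2-2\Gamma(f,\Delta f)$. If $f\in\mathcal C$ and $\varphi=J_\sigma\varphi_0$, with $\sigma>0$ and $0\le\varphi_0\in L^1\cap L^\infty$, then $-\int\Gamma(f)\Delta\varphi\le\int g_f\varphi$. Equivalently,
\begin{equation}\label{eq:BE}
\Gamma(f)\le J_\sigma\big(\Gamma(f)+\sigma g_f\big)\qquad\text{for all }\sigma>0 .
\end{equation}
\item[iii)] If moreover $\Gamma(f)$ is bounded, then $\Gamma(f)\in\V$ and
\begin{equation}\label{eq:BE2}
\int\Gamma(\Gamma(f),\varphi)\le\int g_f\varphi\qquad\text{for all }0\le\varphi\in\V\cap L^\infty .
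\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $c/2$ be the constant of Proposition \ref{pr:HL}, and let $\tau\le\tau_0:=1/(2c)$. Take $0\le h\in\Lc$, and put $\psi=J_\tau h$ and $w_t=(\psi-Q_t\psi)/t$. For small $t$, that proposition gives
\[
(1-\tau\Delta)Q_t\psi\ge h-te_t,\qquad e_t:=\frac{h-Q_th}t+\frac{c\tau}2G_t^2+c\tau w_{2t}.
\]
The function $e_t$ is nonnegative and belongs to $L^1\cap L^\infty$. By \eqref{eq:comp}, applied to $Q_t\psi+tJ_\tau e_t$, we get $w_t\le J_\tau e_t$.

It follows that $\|w_t\|_\infty\le C_{h,\tau}+\frac12\|w_{2t}\|_\infty$ for small $t$. Hence $L:=\sup_t\|w_t\|_\infty$ is finite. So $\psi$ is the uniform limit of the functions $Q_t\psi$, and $\psi(y)\le\psi(x)+\di(x,y)^2/2t+Lt$ for all $t$. This proves i).

The function $w=\limsup_{t\to0}2w_t$ dominates the squared descending slope of $\psi$, so $w\ge\Gamma(\psi)$. Since $G_t\to\Delta\psi$, Fatou's lemma gives $w\le J_\tau[(\lip h)^2+c\tau(\Delta\psi)^2+c\tau w]$. Iterating this inequality and using b), we obtain
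\[
\Gamma(J_\tau h)\le(1-c\tau-\tau\Delta)^{-1}\big[\Gamma(h)+c\tau(\Delta J_\tau h)^2\big]\qquad\text{for all }0\le h\in\V .
\]
Let $f$ and $\varphi$ be as in ii). For small $\tau$, both $h=f-\tau\Delta f$ and $(1-c\tau-\tau\Delta)\varphi$ are nonnegative. Therefore
\[
\int\Gamma(f)(\varphi-c\tau\varphi-\tau\Delta\varphi)\le\int\varphi\big[\Gamma(f-\tau\Delta f)+c\tau(\Delta f)^2\big].
\]
The terms of first order in $\tau$ give ii).

Finally, \eqref{eq:BE} gives $\sigma^{-1}\int\Gamma(f)(\Gamma(f)-J_\sigma\Gamma(f))\le\|\Gamma(f)\|_\infty\|g_f\|_1$. By the spectral theorem $\Gamma(f)\in\V$. To get \eqref{eq:BE2}, multiply \eqref{eq:BE} by $\varphi/\sigma$, integrate and let $\sigma\to0$.
\end{proof}

\subsection{Regularizing effect of the resolvent}

From now on $\tau\le\tau_0$. Put $\Lambda:=\sqrt{1-\tau\Delta}$. By subordination,
\[
e^{-s\Lambda}=\int_0^\infty p_s(t)e^{-t}e^{t\tau\Delta}\,dt,\qquad p_s(t)=\frac{s\,e^{-s^2/4t}}{\sqrt{4\pi t^3}} .
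\]
So $e^{-s\Lambda}$ is positive, with norm at most $e^{-s}$ on every $L^p$. Define
\[
M_\tau:=(2\Lambda-1)^{-1}=\frac12\int_0^\infty e^{s/2}e^{-s\Lambda}\,ds .
\]
This is a symmetric sub-Markov operator, which tends strongly to the identity in $L^1$ as $\tau\to0$. From $J_\tau=\int_0^\infty se^{-s\Lambda}ds$ and $1-M_\tau=-2\tau M_\tau(\Lambda+1)^{-1}\Delta$ we get
\begin{equation}\label{eq:M}
J_\tau f\le2M_\tau f\quad\text{for }f\ge0,\qquad\|M_\tau v-v\|_\infty\le\tau\|\Delta v\|_\infty\quad\text{for }v\in D(\Delta).
\end{equation}

\begin{thm}\label{th:reg}
For every $f\in L^2$ we have $\tau\,\Gamma(J_\tau f)\le CM_\tau(f^2)$. In particular, if $f$ is also bounded, $J_\tau f$ is locally Lipschitz in $\Omega$ with constant $C\tau^{-1/2}\|f\|_\infty$.
\end{thm}

\begin{proof}
We may assume that $f\ge0$. Let $F(s)=e^{-s\Lambda}f$ and $\mathcal L=\partial_s^2+\tau\Delta-1$, so that $\mathcal LF=\mathcal LF_s=0$. A direct computation gives $\partial_s^2p_s\ge-\frac94s^{-2}p_s$. Hence $\tau\Delta F=F-F_{ss}\le(1+\frac94s^{-2})F$, and $F(s)\in\mathcal C$ for every $s>0$.

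The inequalities below are understood against the functions $\varphi$ of Proposition \ref{pr:Boch} ii). That proposition gives, for $G=\tau\Gamma(F)$,
\[
\mathcal LG\ge(1-c\tau)G+2\tau\Gamma(F_s)-c(F-F_{ss})^2 .
\]
If $\mathcal Lv=0$, then $\mathcal L(v^2)=v^2+2v_s^2+2\tau\Gamma(v)$. Using $\mathcal L(s^2v)=s^2\mathcal Lv+4sv_s+2v$ and Young's inequality, we find
\begin{align*}
\mathcal L(s^2G)&\ge-6G-2cs^2(F^2+F_{ss}^2),&\mathcal L(s^2F_s^2)&\ge s^2F_{ss}^2-14F_s^2,\\
\mathcal L(s^2F^2)&\ge s^2F^2-6F^2,&\mathcal L(F^2)&=F^2+2F_s^2+2G .
\end{align*}
So, with $\lambda=3+14c$, the function $U=s^2G+2cs^2(F^2+F_s^2)+\lambda F^2$ satisfies $\mathcal LU\ge0$. By the spectral theorem $U$ is a bounded curve in $L^1$, smooth for $s>0$, and $U(s)\to\lambda f^2$ as $s\to0$.

Let $Z=J_\sigma(U-\lambda e^{-s\Lambda}f^2)$. Then $Z(s)$ lies in the $L^1$-domain of $\Delta$ and $\mathcal LZ\ge0$ a.e. Since $\int_{\{Z>0\}}\Delta Z\le0$, the function $s\mapsto\int Z_+$ is convex. It is bounded and vanishes at $0$, so it vanishes identically. Letting $\sigma\to0$ we obtain $s^2\tau\Gamma(F)\le\lambda e^{-s\Lambda}f^2$. By the Cauchy--Schwarz inequality,
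\[
\sqrt\tau\,|\nabla J_\tau f|\le\int_0^\infty(\lambda e^{-s\Lambda}f^2)^{1/2}ds\le2(\lambda M_\tau f^2)^{1/2}.
\]
The last assertion follows from Lemma \ref{le:StL}.
\end{proof}

\subsection{Test functions and Hessians}

Let $\mathcal P$ be the cone of those $\psi\in\mathcal C$ for which $\psi$ and $\Delta\psi$ are bounded and Lipschitz. It contains $J_\tau h$ for all $0\le h\in\Lc$. A \emph{test function} is a bounded Lipschitz $u\in D(\Delta)$, with $\Delta u\in\V\cap L^\infty$, which vanishes on $\{\psi\le\delta\}$ for some $\psi\in\mathcal P$ and $\delta>0$. We denote the space of test functions by $\T$.

By Proposition \ref{pr:Boch} and polarization, $\Gamma(\psi,\psi')\in\V$ for all $\psi,\psi'\in\mathcal P$. So $\Phi(\psi)$ and $\Phi(\psi)\psi'$ belong to $\T$ whenever $\Phi$ is smooth and vanishes near $0$. In particular the gradients of test functions generate the tangent module. Moreover, for finitely many test functions there is a \emph{cut-off} $\zeta\in\T$, with $0\le\zeta\le1$, which equals $1$ on a neighborhood of their supports.

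\begin{lemma}
Every $u\in\T$ satisfies $\Gamma(u)\in\V$ and \eqref{eq:BE2}. Consequently $\T$ is an algebra.
\end{lemma}

\begin{proof}
Let $u$ vanish on $\{\psi\le\delta\}$. Take a smooth concave nondecreasing function $\Phi$ with $\Phi(0)=0$ and $\Phi=1$ on $[\delta/2,\infty)$. If $\Delta\psi\le L\psi$ with $L\ge0$, then $\Delta\Phi(\psi)\le L\psi\Phi'(\psi)\le L\Phi(\psi)$. Hence $f=u+(1+\|u\|_\infty)\Phi(\psi)$ is a Lipschitz element of $\mathcal C$. It differs from $u$ by a constant on $\{\psi>\delta/2\}$. Let $\zeta$ be a cut-off for $u$ supported in this set. Then $\Gamma(u)=\zeta\Gamma(f)\in\V$. Inequality \eqref{eq:BE2} for $f$ and $\zeta\varphi$ is \eqref{eq:BE2} for $u$ and $\varphi$.
\end{proof}

For $u,g,h\in\T$ define
\begin{equation}\label{eq:Hess}
2\Hess u(\nabla g,\nabla h):=\Gamma(g,\Gamma(u,h))+\Gamma(h,\Gamma(u,g))-\Gamma(u,\Gamma(g,h)).
\end{equation}

\begin{lemma}\label{le:Hess}
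Formula \eqref{eq:Hess} defines a symmetric tensor whose pointwise operator norm belongs to $L^2$.
\end{lemma}

\begin{proof}
For $f\in\T$ consider the functional $\Gamma_2(f)\colon\varphi\mapsto-\frac12\int\Gamma(\Gamma(f),\varphi)-\int\varphi\,\Gamma(f,\Delta f)$ on bounded Lipschitz functions. By \eqref{eq:BE2}, the functional $\Gamma_2(f)+\frac c2(\Gamma(f)+(\Delta f)^2)\m$ is positive. So $\Gamma_2(f)$ is a finite signed measure on the compactification of $\X$ defined by the bounded Lipschitz functions. Let $\gamma_2(f)\in L^1$ be the density of its absolutely continuous part. Then
\begin{equation}\label{eq:gamma2}
\gamma_2(f)+\tfrac c2\big(\Gamma(f)+(\Delta f)^2\big)\ge0\quad\text{a.e.}
\end{equation}
Take $f=u+\lambda(g^2-2ag)$ with $\lambda,a$ rational. The chain rule for $\Gamma_2$ \cite[Section 3]{Sav}, which only uses the Leibniz rule in the algebra $\T$, gives
\[
\gamma_2(f)=\gamma_2(u)+4\lambda\Hess u(\nabla g,\nabla g)+4\lambda^2\Gamma(g)^2+(g-a)(\cdots).
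\]
The last bracket is a polynomial in $\lambda$ and $a$ with a.e.\ finite coefficients. At almost every $x$ we can let $a\to g(x)$. Then $\Gamma(f)\to\Gamma(u)$ and $\Delta f\to\Delta u+2\lambda\Gamma(g)$. With $e=\gamma_2(u)+c\Gamma(u)+c(\Delta u)^2\in L^1$, inequality \eqref{eq:gamma2} yields
\[
e+4\lambda\Hess u(\nabla g,\nabla g)+4(1+c)\lambda^2\Gamma(g)^2\ge0\qquad\text{for all }\lambda .
\]
Hence $|\Hess u(\nabla g,\nabla g)|\le\sqrt{(1+c)e}\;\Gamma(g)$, and we conclude by polarization.
\end{proof}

\section{Structure of finite-dimensional spaces}

We can now state and prove the main result.

\begin{thm}[Structure]\label{th:main}
Let $(\X,\di,\m)$ be an infinitesimally Hilbertian $\CD(K,N)$ space, with $K\in\R$ and $N<0$. Assume that $\X$ has finite Hausdorff dimension or, more generally, that $k\le k_0$ a.e.\ for some $k_0<\infty$. Then:
\begin{itemize}
\item[(i)] $k$ has a locally constant representative on $\X\setminus\Sin$;
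\item[(ii)] $\m\ll\Ha^j$ on $\{k=j\}$;
\item[(iii)] for every $\eps>0$, the set $\{k=j\}$ is covered, up to an $\m$-null set, by countably many Borel sets which are $(1+\eps)$-bi-Lipschitz to subsets of $\R^j$.
\end{itemize}
In particular, if $\X\setminus\Sin$ is connected, the space is $j$-rectifiable for a single integer $j$.
\end{thm}

The proof imitates two properties of the resolvent on $\R^j$.
\begin{enumerate}
\item For $p>j/2$, the operator $(\tau\partial_\tau+\frac\ell2)J_\tau^p$ is positive if and only if $\ell\ge j$. In Section \ref{se:const} we show that this holds asymptotically on $\{k=j\}$, and that the failure of positivity has derivatives which are bounded independently of $\tau$.
\item The kernel $\rho$ of $J_\tau$ centered at $x$ satisfies $2\tau\partial_\tau\rho+(z-x)\cdot\nabla_z\rho+j\rho=0$. In Section \ref{se:rect} we prove this identity in a chart, up to an error of order $\sqrt\tau$ in $L^1$. It forces $\rho\lesssim\tau^{-j/2}$ on most of its mass, and so bounds the measure of balls from below.
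\end{enumerate}
In this section $J=J_\tau$ and $M=M_\tau$. Constants may depend on $k_0$ and on the test functions and sets that have been fixed, but not on $\tau$.

\subsection{Auxiliary Results}

Finite dimensionality enters the estimates through the following lemma. For a vector field $V\in L^2$, define $J\dv V\in L^2$ by $\int\varphi\,J\dv V=-\int V\cdot\nabla J\varphi$.

\begin{lemma}\label{le:rank}
\begin{itemize}
\item[i)] For finitely many $f_i\in L^2$ supported on disjoint Borel sets, and measurable $w_i\ge0$,
\[
\sum_iw_i|\nabla Jf_i|\le C\tau^{-1/2}\Big(\sum_iw_i^2Mf_i^2\Big)^{1/2}.
\]
\item[ii)] $\|J\dv V\|_1\le C\tau^{-1/2}\|V\|_1$.
\item[iii)] Let $0\le w\in L^2$ and $e:=\esssup_{|V|\le w}\sqrt\tau\,|J\dv V|$. Then $\int\varphi e\le C\int w(M\varphi^2)^{1/2}$ for all $0\le\varphi\in L^2$. In particular $\|e\|_2\le C\|w\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{th:reg}, at a.e.\ point $z$ we have $\tau|\sum a_i\nabla Jf_i|^2\le C\sum a_i^2Mf_i^2$ for all rational, hence all real, numbers $a_i$. The vectors $\nabla Jf_i(z)$ span a space of dimension at most $k_0$. For each vector $\xi$ of an orthonormal basis of this space, take $a_i=w_i(z)\operatorname{sign}(\xi\cdot\nabla Jf_i(z))$. Summing over $\xi$ proves i).

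Assertion ii) is dual to the bound $\|\nabla J\varphi\|_\infty\le C\tau^{-1/2}\|\varphi\|_\infty$. For iii), take finitely many fields $V_i$. There are functions $\varphi_i$ supported on disjoint sets, with $\sum\varphi_i^2\le\varphi^2$, such that
\[
\int\varphi\max_i|J\dv V_i|=\sum_i\int\varphi_i\,J\dv V_i\le\int w\sum_i|\nabla J\varphi_i| .
\]
Now apply i).
\end{proof}

A vector field is \emph{regular} if it is a finite sum $Y=\sum a_i\nabla u_i$ with $u_i\in\T$ and $a_i\in\V\cap L^\infty$. Its divergence $\dv Y=\sum(\Gamma(a_i,u_i)+a_i\Delta u_i)$ belongs to $L^2$. By Lemma \ref{le:Hess}, so does its symmetric derivative $DY=\sum(a_i\Hess u_i+\nabla a_i\odot\nabla u_i)$.

\begin{lemma}\label{le:comm}
For a regular field $Y$ and $f\in L^2\cap L^\infty$,
\[
Y\cdot\nabla Jf=J\dv(fY)-\tau J\dv\big((2DY-\dv Y\,\Id)\nabla Jf\big)-J(\dv Y\,Jf).
\]
\end{lemma}

\begin{proof}
For $g,h\in\T$, formula \eqref{eq:Hess} and the Leibniz rule give
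\[
2DY(\nabla g,\nabla h)=\Gamma(g,Y\cdot\nabla h)+\Gamma(h,Y\cdot\nabla g)-Y\cdot\nabla\Gamma(g,h).
\]
Integrating, we get
\[
-\int(Y\cdot\nabla g)\Delta h-\int(Y\cdot\nabla h)\Delta g=\int(2DY-\dv Y\,\Id)(\nabla g,\nabla h).
\]
Multiplying by a cut-off for the $u_i$, we see that this holds for $g=Jf$ and $h=J\varphi$ with $f,\varphi\in\Lc$. It extends to $f,\varphi\in L^2\cap L^\infty$ by uniformly bounded approximation, since the gradients stay bounded by Theorem \ref{th:reg}. Finally, multiply by $\tau$, substitute $\tau\Delta g=g-f$ and $\tau\Delta h=h-\varphi$, and use $\int Y\cdot\nabla(gh)=-\int gh\dv Y$.
\end{proof}

For a linear operator $T$ put $[T]:=\esssup\{|Tf|:f\in L^2,\ |f|\le1\}$. If $T$ has a kernel, then $[T](z)$ is the total variation of the kernel at $z$.

\begin{lemma}\label{le:Rp}
Let $u\in\T$ and $p\ge1$. Then $R_pf:=\Gamma(u,J^pf)-J^p\dv(f\nabla u)$ satisfies $\|[R_p]\|_2\le C$.
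\end{lemma}

\begin{proof}
For $p=1$ this follows from Lemma \ref{le:comm}, Theorem \ref{th:reg} and Lemma \ref{le:rank} iii). The general case follows by induction from the identity $R_{p+1}f=R_1J^pf+JR_pf+J(\Delta u\,J^pf)$.
\end{proof}

\subsection{Proof of the Constancy of the Dimension}\label{se:const}

Fix integers $\ell\ge0$ and $p\ge k_0+2$. Define
\[
T:=\Big(\tau\partial_\tau+\frac\ell2\Big)J^p=p(J^{p+1}-J^p)+\frac\ell2J^p,\qquad F_\tau:=\esssup\{-Tf:f\in L^2,\ 0\le f\le1\}.
\]
Then $0\le F_\tau\le C$. The function $F_\tau$ is an increasing limit of finite maxima, whose gradients are bounded by $C\tau^{-1/2}$. Hence $F_\tau\in\V_{loc}$.

\step{STEP 1: The derivatives of $F_\tau$ are bounded in $L^2$}
Let $u\in\T$, $Rf:=\Gamma(u,Tf)-T\dv(f\nabla u)$ and $e_\tau:=[R]$. By Lemma \ref{le:Rp}, $\|e_\tau\|_2\le C$. We claim that
\begin{equation}\label{eq:XF}
|\Gamma(u,F_\tau)|\le C+e_\tau .
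\end{equation}
Let $f\in L^2$ with $0\le f\le1$. The equation $\partial_tf_t+\dv(f_t\nabla u)=0$ has a weak solution in $L^2$ with $f_0=f$ and $0\le f_t\le e^{Ct}$. Indeed, as in \cite[Section 4]{AT}, the forms $\nu\int\Gamma(f,\varphi)-\int f\,\Gamma(u,\varphi)$ generate positive semigroups of norm at most $e^{t\|\Delta u\|_\infty}$ on $L^2$ and on $L^\infty$, and we take a weak limit as $\nu\to0$. The function $g_t=-Tf_t$ satisfies $\partial_tg_t+\Gamma(u,g_t)=-Rf_t$.

Let $G_t$ be the maximum of finitely many such functions $g_t$. For $t\le1$ we have
\[
G_t\le e^{Ct}F_\tau,\qquad|\partial_tG_t+\Gamma(u,G_t)|\le e^{Ct}e_\tau,\qquad|G_t-G_0|\le Ct(\tau^{-1/2}+e_\tau).
\]
So, for $0\le\varphi\in\Lc$,
\[
\int\varphi(e^{Ct}F_\tau-G_0)\ge t\int G_0\dv(\varphi\nabla u)-te^{Ct}\int\varphi e_\tau-C_{\tau,\varphi}t^2,
\]
where $C_{\tau,\varphi}$ does not depend on the finite family. Let $G_0\uparrow F_\tau$, divide by $t$ and let $t\to0$. We obtain $-\Gamma(u,F_\tau)\le C+e_\tau$. Replacing $u$ by $-u$ proves \eqref{eq:XF}.

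\medskip
For the next two steps fix $j$ and $\eps>0$. Up to a null set, $\{k=j\}$ is a countable disjoint union of inner sets $A$ of the following kind: there is $u=(u_1,\dots,u_j)\in\T^j$ whose Gram matrix $\mathsf G=(\Gamma(u_i,u_l))$ satisfies $|\mathsf G-\Id|\le\eps$ on $A$. Let $\zeta$ be a cut-off for $u$. If $j=0$, let instead $\zeta\in\Lc$ take values in $[0,1]$ and equal $1$ on $A$. The tensor
\[
\mathsf E:=\sum_i\nabla u_i\otimes\nabla u_i-\zeta\,\Id
\]
belongs to $L^2\cap L^\infty$. Since $k=j$ on $A$, we have $|\mathsf E|\le C\eps$ on $A$. We shall use that $\int_AJ^lv=\int v\,J^l\one_A\to\int_Av$ as $\tau\to0$, for every bounded $v$. In both steps, the constants multiplying $\eps$ do not depend on $A$ or $u$.

\step{STEP 2: $F_\tau\to0$ locally in measure on $\{k\le\ell\}$}
Let $j\le\ell$ and $q=p-1$. The operator
\[
Zf:=\sum_i\big(J^q(u_i^2f)-2u_iJ^q(u_if)+u_i^2J^qf\big)
\]
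is positive, because $J^q((u_i-a)^2f)\ge0$ for all $f\ge0$ and $a\in\R$. It is the sum of the double commutators of $J^q$ with the $u_i$. Put $B_ig=2\Gamma(u_i,g)+g\Delta u_i$. As operators, $Ju_i-u_iJ=\tau JB_iJ$ and $B_iu_i-u_iB_i=2\Gamma(u_i)$. Therefore
\[
\tau^{-1}Z=2\sum_{\alpha+\beta=q+1}J^\alpha(\operatorname{tr}\mathsf G)J^\beta+2\tau\sum_i\sum_{\alpha+\beta+\gamma=q+2}J^\alpha B_iJ^\beta B_iJ^\gamma .
\]
All exponents are at least $1$, so there are $q$ pairs and $q(q+1)/2$ triples.

Write $T_1\approx T_2$ if $\limsup_{\tau\to0}\int_A[T_1-T_2]\le C\eps\,\m(A)$. Clearly $J^\alpha(\operatorname{tr}\mathsf G)J^\beta\approx jJ^p$. In the second sum, Theorem \ref{th:reg} shows that the terms containing $\Delta u_i$ are $O(\sqrt\tau)$. Apply Lemma \ref{le:Rp} to the function $\Gamma(u_i,J^\gamma f)$, which is bounded by $C\tau^{-1/2}$ if $|f|\le1$. This gives
\[
\tau\sum_iJ^\alpha B_iJ^\beta B_iJ^\gamma\approx4\tau J^{\alpha+\beta}\dv\big((\mathsf E+\zeta\,\Id)\nabla J^\gamma\,\cdot\,\big).
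\]
We estimate the contribution of $\mathsf E$ by Lemma \ref{le:rank} iii), with $\varphi=J^{\alpha+\beta-1}\one_A$. It is at most $C\int|\mathsf E|(M\varphi^2)^{1/2}$, which tends to $C\int_A|\mathsf E|$. Moreover, for $|f|\le1$,
\[
\big|\tau\dv(\zeta\nabla J^\gamma f)-\tau\Delta J^\gamma f\big|\le2(1-\zeta)+C\sqrt\tau .
\]
Hence $\tau\sum_iJ^\alpha B_iJ^\beta B_iJ^\gamma\approx4\tau\Delta J^{p+1}=4(J^{p+1}-J^p)$. Altogether,
\[
T\approx\frac Z{4q\tau}+\frac{\ell-j}2J^p .
\]
The right-hand side is a positive operator. So $\limsup_{\tau\to0}\int_AF_\tau\le C\eps\,\m(A)$. Since $\eps$ is arbitrary, the assertion follows.

\step{STEP 3: $F_\tau$ stays away from $0$ on $\{k>\ell\}$}
Let $j>\ell$. Denote by $\bar J$ and $\bar T$ the operators $J$ and $T$ of Euclidean $\R^j$, with $\tau=1$. As $p>j/2$, the Euclidean kernel of $J_\tau^p$ is continuous, and its value at the origin is a positive multiple of $\tau^{-j/2}$. So the kernel of $\bar T$ is negative near the origin. Choose $\theta\in C_c^\infty(\R^j)$ with $0\le\theta\le1$ and $\bar T\theta(0)\le-3b<0$. Since $j\le k_0$, the number $b$ can be taken independent of $j$.

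For $\Theta\in C_b^2(\R^j)$ and $a\in\R^j$ put $\Theta_a:=\zeta\,\Theta((u-a)/\sqrt\tau)$. The chain rule gives, uniformly in $a$,
\[
\big|(1-\tau\Delta)\Theta_a-(\Theta-\Delta_{\R^j}\Theta)_a\big|\le O(\sqrt\tau)+C|\mathsf G-\Id| .
\]
Apply this to $\Theta=\bar J^l\theta$ for $1\le l\le p+1$. We obtain
\[
|T\theta_a-(\bar T\theta)_a|\le O(\sqrt\tau)+C\sum_{l=1}^{p+1}J^l|\mathsf G-\Id| .
\]
Now $F_\tau\ge-T\theta_a$ for all $a\in\mathbb Q^j$, and at a point $z\in A$ we can let $a\to u(z)$. This shows that $\limsup_{\tau\to0}\int_A(3b-F_\tau)_+\le C\eps\,\m(A)$. Thus $(3b-F_\tau)_+\to0$ locally in measure on $\{k>\ell\}$.

\step{CONCLUSION}
Let $E=\{k>\ell\}$. Take a smooth function $\Psi$ with $\Psi=0$ on $[0,b]$ and $\Psi=1$ on $[2b,\infty)$. By Steps 2 and 3, $\Psi(F_\tau)\to\one_E$ and $\Psi'(F_\tau)\to0$ in $L^2$ of every inner set. For $u\in\T$ and $0\le\varphi\in\Lc$, estimate \eqref{eq:XF} gives
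\begin{equation}\label{eq:inv}
\int_E\dv(\varphi\nabla u)=-\lim_{\tau\to0}\int\varphi\,\Psi'(F_\tau)\,\Gamma(u,F_\tau)=0 .
\end{equation}

We extend this identity to $\psi\in\mathcal P$. Let $\Phi_\delta$ be smooth and convex, with $\Phi_\delta=0$ on $[0,\delta]$ and $\Phi_\delta'=1$ on $[2\delta,\infty)$. Then
\[
\dv(\varphi\nabla\Phi_\delta(\psi))=\Phi_\delta'(\psi)\dv(\varphi\nabla\psi)+\varphi\,\Phi_\delta''(\psi)\Gamma(\psi).
\]
Integrating over $\X$, we see that $\int\varphi\,\Phi_\delta''(\psi)\Gamma(\psi)\to\int_{\{\psi=0\}}\varphi\Delta\psi$ as $\delta\to0$. The first integrand is nonnegative. The second is nonpositive, because $\Delta\psi\le L\psi$. Hence the first tends to $0$ in $L^1$ and the second vanishes. So \eqref{eq:inv} for $u=\Phi_\delta(\psi)$ gives, in the limit, $\int_E\dv(\varphi\nabla\psi)=0$.

By linearity, $|\int\varphi\one_E\Delta\psi|\le C_\varphi\|\nabla\psi\|_2$ for all $\psi\in J_{\tau_0}(\Lc)$, and these functions form a core for $\Delta$. Thus $\one_E\in\V_{loc}$. Its gradient vanishes by locality, so $\one_E$ is locally constant in $\Omega$ by Lemma \ref{le:StL}. As $\ell$ is arbitrary, Theorem \ref{th:main} (i) is proved.

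\subsection{Proof of the Rectifiability}\label{se:rect}

By (i) and Lemma \ref{le:StL}, the set $\{k=0\}$ consists of isolated points, and there is nothing to prove for it. We now work in an inner ball on which $k$ is a positive constant, still denoted by $k$. Up to a null set, the ball is covered by countably many compact sets $A$ for which there is $u\in\T^k$ whose Gram matrix $\mathsf G$ has determinant bounded away from $0$ on $A$. Fix such $A$ and $u$.

Since $\det\mathsf G\in\V\cap L^\infty$, there is $\chi\in\V$ with $0\le\chi\le1$ and $\chi=1$ on $A$, which vanishes outside the ball and wherever $\det\mathsf G$ is small. The fields $Z_i:=\chi\sum_l(\mathsf G^{-1})_{il}\nabla u_l$ are regular and satisfy $\sum_i\nabla u_i\otimes Z_i=\chi\,\Id$. Put $\kappa:=\sum_i(|DZ_i|+|\dv Z_i|)\in L^1\cap L^2$.

\step{STEP 1: The dilation identity}
Let $\{E_\alpha\}$ be a finite Borel partition of $A$ into sets of diameter at most $\tau$. The constants below do not depend on the partition. Choose $x_\alpha\in E_\alpha$ and define
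\[
\rho_\alpha:=J\one_{E_\alpha},\qquad w_\alpha:=|u-u(x_\alpha)|,\qquad Y_\alpha:=\sum_i(u_i-u_i(x_\alpha))Z_i .
\]
Then $|DY_\alpha-\chi\,\Id|\le\kappa w_\alpha$ and $|\dv Y_\alpha-k\chi|\le\kappa w_\alpha$. We claim that
\begin{equation}\label{eq:dil}
2\tau\partial_\tau\rho_\alpha+Y_\alpha\cdot\nabla\rho_\alpha+k\rho_\alpha=e_\alpha,\qquad\sum_\alpha\|e_\alpha\|_1\le C\sqrt\tau .
\end{equation}
Apply Lemma \ref{le:comm} to $Y_\alpha$ and $\one_{E_\alpha}$. The principal terms on its right-hand side are
\[
-(2-k)J(\tau\Delta\rho_\alpha)-kJ\rho_\alpha=-2\tau\partial_\tau\rho_\alpha-k\rho_\alpha .
\]
To estimate the remainder we use Lemma \ref{le:rank} ii), the identity $\dv(\chi\nabla\rho_\alpha)=\chi\Delta\rho_\alpha+\Gamma(\chi,\rho_\alpha)$, and the fact that $(1-\chi)\tau\Delta\rho_\alpha=(1-\chi)\rho_\alpha$. We get
\begin{equation}\label{eq:err}
\|e_\alpha\|_1\le C\int\Big(\tau^{-1/2}w_\alpha\one_{E_\alpha}+\kappa w_\alpha\big(\sqrt\tau\,|\nabla\rho_\alpha|+\rho_\alpha\big)+\tau|\nabla\chi||\nabla\rho_\alpha|+(1-\chi)\rho_\alpha\Big).
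\end{equation}

We now sum over $\alpha$. On $E_\alpha$ we have $w_\alpha\le C\tau$, which takes care of the first term. Applying \eqref{eq:M} to $u_i$ and $u_i^2$ gives $M(\one_A|u-a|^2)\le|u-a|^2+C\tau$, for $a$ in a bounded subset of $\R^k$. At a point $z$ take $a=u(z)$. It follows that $\sum_\alpha w_\alpha^2M\one_{E_\alpha}\le C\tau$. So Lemma \ref{le:rank} i), the Cauchy--Schwarz inequality and \eqref{eq:M} give
\begin{equation}\label{eq:mom}
\sum_\alpha w_\alpha\big(\sqrt\tau\,|\nabla\rho_\alpha|+\rho_\alpha\big)\le C\sqrt\tau,\qquad\sum_\alpha|\nabla\rho_\alpha|\le C\tau^{-1/2}.
\end{equation}
Finally,
\begin{equation}\label{eq:leak}
\sum_\alpha\int(1-\chi)\rho_\alpha\le\int_A(\chi-J\chi)\le C\sqrt\tau\,\|\nabla\chi\|_2 .
\end{equation}
Together with \eqref{eq:err}, these estimates prove \eqref{eq:dil}.

\step{STEP 2: An upper bound for the kernel}
For $L>0$ put
\[
v_\alpha:=\big(\rho_\alpha-L\tau^{-k/2}\m(E_\alpha)\big)_+,\qquad I(\tau):=\sum_\alpha\int v_\alpha .
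\]
By \eqref{eq:dil} and the chain rule, $2\tau\partial_\tau v_\alpha+Y_\alpha\cdot\nabla v_\alpha+kv_\alpha=e_\alpha\one_{\{v_\alpha>0\}}$. We integrate, and use $v_\alpha\le\rho_\alpha$, \eqref{eq:mom} and \eqref{eq:leak}:
\[
2\tau|I'(\tau)|\le\sum_\alpha\int\big(|\dv Y_\alpha-k|\,\rho_\alpha+|e_\alpha|\big)\le C\sqrt\tau .
\]
This holds for every value of the parameter which exceeds the diameters of the cells. Hence, if the cells have diameter at most $\tau$ and $\tau\le\tau_1\le\tau_0$, then $I(\tau)\le I(\tau_1)+C\sqrt{\tau_1}$.

For fixed $\tau_1$, the quantity $I(\tau_1)$ tends to $0$ as $L\to\infty$, uniformly over all partitions. Indeed, $\sum_\alpha\rho_\alpha\le1$, so at a given point $z$ the cells with $v_\alpha(z)>0$ have total measure at most $\tau_1^{k/2}/L$. Thus
\[
\sum_\alpha v_\alpha(z)\le\sup\big\{J_{\tau_1}\one_E(z):E\subset A,\ \m(E)\le\tau_1^{k/2}/L\big\}.
\]
By Theorem \ref{th:reg} the functions $J_{\tau_1}\one_E$ are equi-Lipschitz near each $z\in\Omega$. They are nonnegative and their integrals tend to $0$. Since $\m$ has full support, the supremum tends to $0$. It is dominated by $J_{\tau_1}\one_A\in L^1$, so $I(\tau_1)\to0$.

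Given $\eps>0$, we choose first $\tau_1$ and then $L$. We obtain $I(\tau)\le\eps$ for every $\tau\le\tau_1$ and every partition into cells of diameter at most $\tau$.

\step{STEP 3: A lower bound for the measure of balls}
Let $r=\lambda\sqrt\tau$, with $\tau$ so small that the $r$-neighborhood of $A$ lies in our ball. Put $\varphi_\alpha=(1-\di(\cdot,x_\alpha)/r)_+$. Since $\rho_\alpha-\tau\Delta\rho_\alpha=\one_{E_\alpha}$, estimate \eqref{eq:mom} gives
\[
\sum_\alpha\int\varphi_\alpha\rho_\alpha=\sum_\alpha\Big(\int_{E_\alpha}\varphi_\alpha-\tau\int\Gamma(\varphi_\alpha,\rho_\alpha)\Big)\ge\m(A)-\frac C\lambda .
\]
On the other hand,
\[
\int\varphi_\alpha\rho_\alpha\le\m(E_\alpha)\min\big\{1,L\tau^{-k/2}\m(B_r(x_\alpha))\big\}+\int v_\alpha .
\]
Choose $\lambda$ with $C/\lambda\le\eps$. For all small $\tau$ we get
\[
\int_A\min\big\{1,L\tau^{-k/2}\m(B_{2\lambda\sqrt\tau}(x))\big\}\,d\m(x)\ge\m(A)-2\eps .
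\]
By dominated convergence, the set of points $x\in A$ with $r^{-k}\m(B_r(x))\to0$ has measure at most $2\eps$. So it is null. Proposition \ref{pr:crit} now gives (ii), and shows that $\m|_A$ is concentrated on a $k$-rectifiable set.

\step{STEP 4: The tangent norms are Euclidean}
By Kirchheim \cite{Kir}, a rectifiable set is covered, up to a null set, by bi-Lipschitz charts, and at a.e.\ point $x$ the metric differential of the chart is a norm $\|\cdot\|_x$ on $\R^k$. Moreover, for every $\eps>0$ the charts split into countably many pieces on which the distance agrees with $\|\cdot\|_x$, for each $x$ in the piece, up to a factor $1+\eps$. To prove (iii) it remains to show that $\|\cdot\|_x$ is Euclidean for $\m$-a.e.\ $x$.

A Lipschitz function $f$ has a.e.\ a differential $df(x)\in(\R^k)^*$ in the chart. We have $|\nabla f|\le\|df\|_x^*\le\lip f$ a.e. For the first inequality, split the chart into pieces on which $f$ is Lipschitz with constant close to $\|df\|_x^*$, extend $f$ from each piece with the same constant, and use locality. So, for a.e.\ $x$, the rule $df(x)\mapsto\nabla f(x)$ defines a linear contraction onto the tangent space at $x$. Both spaces have dimension $k$, so this map is an isomorphism.

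Let $\psi\in\mathcal P$. Then $\Gamma(\psi)$ and $g_\psi$ belong to $L^1\cap L^\infty$. By Theorem \ref{th:reg}, the right-hand side of \eqref{eq:BE} is continuous in $\Omega$ for $\sigma\le\tau_0$. Lemma \ref{le:StL} then gives $(\lip\psi)^2\le J_\sigma(\Gamma(\psi)+\sigma g_\psi)$. Letting $\sigma\to0$ we find $\lip\psi=|\nabla\psi|$ a.e., and hence $\|d\psi\|_x^*=|\nabla\psi|$ a.e.

On $A$, every rational combination of the $u_i$ agrees up to a constant with a nonnegative $h\in\Lc$, and $J_\sigma h\to h$ in $\V$. So the gradients of a countable subset of $\mathcal P$ are dense in almost every tangent space. The isomorphism is therefore an isometry, and $\|\cdot\|_x$ is Euclidean. This completes the proof of Theorem \ref{th:main}. \qed

\end{document}
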